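\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\frakS}{\mathfrak{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{On the generic existence of WKB spectral networks via periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kuwagaki's generic existence theorem for spectral networks. The angle is never perturbed, and only countably many angles are excluded.
\end{abstract}

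\section{Introduction}

A meromorphic quadratic differential on a compact Riemann surface $C$ and an angle $\theta\in S^1=\bR/\bZ$ determine a Stokes graph, made of the trajectories that issue from the zeros. For a spectral curve $L\subset T^*C$ with three or more sheets, Stokes curves can cross, and new curves must be started at some of the crossings~\cite{BNR}. The new curves cross in their turn, so that each curve is the last edge of a \emph{Stokes tree}. Gaiotto--Moore--Neitzke~\cite{GMN} called the outcome a spectral network and proposed to build it in order of increasing mass.

Two things can go wrong. A tree may close up, or infinitely many trees may appear below a fixed mass. The main theorem of Kuwagaki~\cite{Kuw} says that neither happens for a dense set of angles when $L$ is \emph{strongly GMN} (see \S\ref{sec:setup}). We prove it in the following stronger form.

\begin{theorem}\label{thm:intro}
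Let $L$ be strongly GMN. There is a countable set $\Theta\subset S^1$ such that every $\theta\notin\Theta$ is unobstructed, that is, admits no closed Stokes tree. For such $\theta$ and every $E>0$, the Stokes trees of mass less than $E$ form a finite Stokes graph which is unobstructed modulo $E$ (Definition~\ref{def:unobs}).
\end{theorem}

The second main theorem of \cite{Kuw} then follows at the same angles.

\begin{theorem}\label{thm:wall}
For $\theta\notin\Theta$, any initial wall-crossing data extends to compatible wall-crossing data on the Stokes graph at $\theta$.
\end{theorem}

The proof in \cite{Kuw} constructs the graph in stages, in families over nested intervals of angles. Each stage needs a deformation of the trees and a moving lemma, and a separate estimate shows that the stages exhaust all masses. We fix one angle at the outset and use the periods of the Liouville form relative to the fibers over the turning points. There are three points.
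\begin{enumerate}
\item Periods: a tree that closes up or hits a turning point gives a nonzero relative period of phase $\theta$. This excludes only countably many angles.
\item Near misses: a tree that ends \emph{near} a turning point gives a relative period \emph{near} the ray of phase $\theta$. Below a given mass only finitely many periods arise in this way. Hence collisions keep a definite distance from the turning points, and each scattering adds a definite amount of mass.
\item Convexity: two curves that can scatter overlap for only countably many angles, because a disk is strictly convex.
\end{enumerate}
Apart from standard facts on surfaces, the only result we quote is the classical description of the trajectories of a quadratic differential (Theorem~\ref{thm:strebel}). We take definitions from \cite{Kuw}, but no results.

\begin{remark}
The first point is not new. That a finite web lifts to a cycle whose period has phase $\theta$ is basic to \cite{GMN}, and Kidwai--Tahar~\cite{KT} give a proof for cubic differentials. The finiteness of periods in the second point is the usual argument for the support property of Kontsevich--Soibelman~\cite[\S1.2]{KS08}. Controlling a single Stokes curve by a quadratic differential on a covering is an idea of \cite{IM} and \cite{Kuw}. To our knowledge, what is new is the use of relative periods to obtain the finiteness of the graph (Lemma~\ref{lem:key}), together with the third point (Lemma~\ref{lem:overlap}).
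\end{remark}

\begin{remark}
Casals--Nho~\cite[Theorem~1(ii)]{CN} prove an existence theorem, with finiteness below each mass, for spectral curves with $O(-1)$ ends and a countable intersection of open dense sets of angles. They also carry out the inductive procedure of \cite{GMN}, using a trapping lemma and transversality arguments. Their networks have prescribed local models at the vertices. This is not part of Kuwagaki's theorem, and we neither need nor prove it. We also do not revisit the applications in \cite{Kuw}, such as sheaf quantization and the finiteness of closed trees at obstructed angles.
\end{remark}

\section{Setup}\label{sec:setup}

\subsection{Spectral curves}
Let $C$ be a compact connected Riemann surface, $D\subset C$ a nonempty finite set, and $X=C\setminus D$. Let $K\geq2$. Meromorphic differentials $\phi_k(z)\,dz^{\otimes k}$ $(1\leq k\leq K)$ with poles in $D$ define the spectral curve
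\[
L=\Bigl\{(z,\zeta)\in T^*X \Bigm| \zeta^K=\sum_{k=1}^K\phi_k(z)\zeta^{K-k}\Bigr\}.
\]
Write $\pi\colon L\to X$ for the projection and $\lambda=\zeta\,dz|_L$. Let $B\subset X$ be the finite set of branching values of $\pi$, also called \emph{turning points}, and put $X^\circ=X\setminus B$.

We use only two of the properties that make up the strongly GMN condition of \cite[\S3.4]{Kuw}. The first is:
\begin{itemize}
\item[(G1)] $L$ is smooth, $B$ is nonempty, and every branching point of $\pi$ is simple.
\end{itemize}
Several branching points may lie over one turning point. Over a disk in $X^\circ$, the sheets of $L$ are the graphs of holomorphic $1$-forms $\lambda_1,\dots,\lambda_K$ whose differences vanish nowhere.

The ordered pairs of distinct points in a fiber of $\pi$ form a finite covering of $X^\circ$. Complete it to a branched covering $\Sigma\to C$, where $\Sigma$ is a compact Riemann surface, possibly disconnected. The differences $\lambda_i-\lambda_j$ define a meromorphic $1$-form $\omega$ on $\Sigma$, holomorphic over $X$. The second property is:
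\begin{itemize}
\item[(G2)] $\omega$ has a pole at every point over $D$.
\end{itemize}
Indeed, $\omega^2$ is the pull-back of the associated quadratic differential of \cite[\S3.3]{Kuw}, which is required to have poles of order at least $2$ over $D$.

\subsection{Distance and periods}
The length element $\rho=\min_{i\neq j}|\lambda_i-\lambda_j|$ is continuous on $X$ and positive on $X^\circ$. For $r>0$, put
\[
X_r=\{x\in X\mid \operatorname{dist}_\rho(x,B)\leq r\}.
\]
As $r\to0$, these sets form a basis of neighborhoods of $B$. By (G2), $\rho$ is at least a positive multiple of $|dz|/|z|$ near each point $z=0$ of $D$. Hence \emph{every $X_r$ is compact}.

Since $L$ is a compact surface with finitely many points removed, the group
\[
\Gamma=H_1(L,\pi^{-1}(B);\bZ)
\]
is finitely generated. The closed form $\lambda$ defines the period map $Z\colon\Gamma\to\bC$, $Z(\gamma)=\int_\gamma\lambda$. The set of phases of nonzero periods,
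\[
\Theta_1=\{\theta\in S^1\mid Z(\Gamma)\cap e^{2\pi i\theta}\bR_{>0}\neq\emptyset\},
\]
is countable.

\section{Trajectory structure}

\subsection{PreStokes curves}
\begin{definition}
A \emph{preStokes curve} of type $(s_1,s_2)$ at $\theta$ is an oriented curve $l$ in $X$ with two lifts $s_1,s_2$ to $L$ such that, except possibly at the end points, $l$ is smooth, the lifts avoid the branching points, and $e^{-2\pi i\theta}(s_1^*\lambda-s_2^*\lambda)$ is real and positive. The integral of this form is the \emph{mass} of $l$. The type of $l$ \emph{at a point} is the pair of values of $s_1,s_2$ there.
\end{definition}

Reversing the orientation replaces the type by its opposite $(s_2,s_1)$. The $\rho$-length of a preStokes curve is at most its mass. In $X^\circ$, preStokes curves are straight lines in the coordinate $\int(\lambda_i-\lambda_j)$, so they are real analytic and can be prolonged uniquely. If the sheets $i,j$ meet at a branching point, then $(\lambda_i-\lambda_j)^2$ has a simple zero by (G1). So there are exactly three germs of preStokes curves whose two lifts start at that branching point. We call them \emph{initial curves}.

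We recall the following classical fact. It holds because any other ray would be recurrent, and its closure would be a spiral domain bounded by trajectories joining zeros.

\begin{theorem}[{\cite[\S\S9--11]{Str}; see also \cite[\S3]{BS}}]\label{thm:strebel}
Let $q$ be a meromorphic quadratic differential on a compact connected Riemann surface, with at least one pole and no simple pole. Suppose that $q$ has no closed trajectory and no trajectory joining two zeros, equal or not. Then every trajectory ray of $q$ converges to a zero or to a pole.
\end{theorem}

\begin{lemma}\label{lem:escape}
Let $\theta\notin\Theta_1$. When prolonged forward, a preStokes curve in $X^\circ$ either reaches $B$ with finite mass or converges to a point of $D$ with infinite mass.
\end{lemma}
\begin{proof}
The curve lifts to a trajectory of $q=e^{-4\pi i\theta}\omega^2$ on a component of $\Sigma$. By (G2), the poles of $q$ are the points over $D$, none of them is simple, and the zeros lie over $B$. Suppose a trajectory is closed or joins two zeros. Its two projections $s_1,s_2$ to $L$ give a class $[s_1-s_2]\in\Gamma$ with period in $\pm e^{2\pi i\theta}\bR_{>0}$, contrary to $\theta\notin\Theta_1$. So Theorem~\ref{thm:strebel} applies. Finally, mass is $|\omega|$-length, for which zeros are at finite distance and poles at infinite distance.
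\end{proof}

\subsection{Overlaps}
Let $\Theta_2$ be the set of angles $\theta$ for which there are a smooth arc in $X^\circ$ and three distinct sheets $i,j,k$ over it, \emph{all in one connected component of $L$}, such that $e^{-2\pi i\theta}(\lambda_i-\lambda_j)$ and $e^{-2\pi i\theta}(\lambda_j-\lambda_k)$ are both real along the arc.

\begin{lemma}\label{lem:overlap}
The set $\Theta_2$ is countable.
\end{lemma}
\begin{proof}
Countably many disks cover $X^\circ$, so we may fix a disk and three sheets over it in a component $L'$ of $L$. The holomorphic function $f=(\lambda_i-\lambda_j)/(\lambda_j-\lambda_k)$ is real on any arc as above.

Suppose that $f$ is a real constant. After renaming the sheets, $\lambda_j=t\lambda_i+(1-t)\lambda_k$ for a constant $t\in(0,1)$. Fix a point $z$ of the disk. Since $L'\setminus\pi^{-1}(B)$ is connected, continuation along some loop in $X^\circ$ takes the sheet $j$ to a sheet of $L'$ on which $|\zeta|$ is largest at $z$. The relation persists under continuation. It then expresses a point on the boundary of a closed disk in $T_z^*X$ as a convex combination of two other points of that disk, which is impossible.

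So we may assume that $f$ is not constant. Then $\{f\in\bR,\ df\neq0\}$ is a real analytic $1$-manifold with countably many components, and any arc as above has a subarc in one of them. By analyticity, $e^{-2\pi i\theta}(\lambda_i-\lambda_j)$ is real along that whole component. For a given component this holds for at most two values of $\theta$.
\end{proof}

The exceptional set in Theorems~\ref{thm:intro} and~\ref{thm:wall} is $\Theta=\Theta_1\cup\Theta_2$.

\section{Stokes graph}

\subsection{Stokes trees}
We fix $\theta$. Our trees are finite, with interior vertices of valency at least $3$. One exterior vertex is the root, and the others are leaves. Edges are oriented toward the root.

\begin{definition}\label{def:tree}
A \emph{truncated Stokes tree} is a rooted tree mapped to $X$, up to reparametrization, with each edge a preStokes curve, such that:
\begin{enumerate}
\item At each leaf, the two lifts of the edge start at the same branching point.
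\item Each interior vertex lies in $X^\circ$. There the incoming edges, suitably ordered, have types $(s_0,s_1),\dots,(s_{l-1},s_l)$, and the outgoing edge has type $(s_0,s_l)$.
\end{enumerate}
The tree \emph{ends} at the image of its root, and its \emph{type} is the type of the root edge there.

It is a \emph{closed Stokes tree} if the two lifts of the root edge end at the same branching point. An \emph{open Stokes tree} is defined like a truncated one, except that its root edge is noncompact and converges to a point of $D$. In all cases the \emph{mass} $m(\cT)$ is the sum of the masses of the compact edges.
\end{definition}

Cutting an edge of $\cT$ at a point $p$ other than its starting point, and keeping the part before $p$, gives a truncated tree. We denote its mass by $m(\cT,p)$, and extend this notation to the starting point by continuity.

A \emph{Stokes graph} is a set of open and closed Stokes trees. We write $\frakS$ for the set of all of them, and $\frakS_E$ for those of mass less than $E$.

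\begin{remark}
In \cite[\S4.1]{Kuw}, trees are also required to be immersed, with the order in (2) induced by the orientation of $C$. We drop these requirements, so that every ordered collision can scatter. This only enlarges the set of trees, and the conclusions of Theorem~\ref{thm:intro} pass to subsets.

Closed trees are unrooted in \cite{Kuw}, and their vertex rule is stated up to opposition of types. As opposition reverses an edge, we understand the rule to say that the types form a cycle when all edges are oriented toward the vertex. This is the junction rule of \cite{GMN}, and the one used in \cite[\S5.5]{Kuw}. Taking any exterior vertex as the root gives Definition~\ref{def:tree}.
\end{remark}

\begin{definition}
An \emph{ordered collision} at $p\in X$ is a sequence of $l\geq2$ truncated Stokes trees ending at $p$, of types $(s_0,s_1),\dots,(s_{l-1},s_l)$. Its mass is the sum of their masses. If $p\in X^\circ$ and $s_0\neq s_l$, its \emph{scattering} is obtained by joining the trees at $p$ and attaching the maximal preStokes curve of type $(s_0,s_l)$ starting at $p$.
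\end{definition}

An ordered collision of open trees in the sense of \cite[\S5.2]{Kuw} gives one in this sense, by cutting the root edges at the crossing.

\subsection{Lifts}
For a truncated Stokes tree $\cT$, define the $1$-chain $c(\cT)=\sum_e(s_1^e-s_2^e)$ in $L$, where $s_1^e,s_2^e$ are the two lifts of the edge $e$.

\begin{lemma}\label{lem:lift}
A truncated Stokes tree $\cT$ of type $(s,s')$ lies in $X_{m(\cT)}$ and satisfies
\[
\partial c(\cT)=s-s',\qquad \int_{c(\cT)}\lambda=e^{2\pi i\theta}m(\cT),\qquad m(\cT)>0 .
\]
In particular, $s$ and $s'$ lie in the same connected component of $L$.
\end{lemma}
\begin{proof}
Each point of $\cT$ is joined to a leaf by a path of $\rho$-length at most $m(\cT)$. The boundary terms cancel at each leaf by (1), and at each interior vertex by (2), since $\sum_{k=1}^l(s_{k-1}-s_k)=s_0-s_l$. The rest is the definition of mass.
\end{proof}

\section{The generic existence of unobstructed angles}

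\subsection{Statement}

\begin{definition}[{\cite[\S5.2]{Kuw}}]\label{def:unobs}
A Stokes graph is \emph{unobstructed modulo $E$} if
\begin{enumerate}
\item[(a)] it is locally finite in $X$,
\item[(b)] none of its ordered collisions lies at a turning point,
\item[(c)] it has no closed tree of mass less than $E$,
\item[(d)] its edges of types $(j,i)$ and $(i,k)$ meet only in discrete sets, and
\item[(e)] it has finitely many ordered collisions of mass less than $E$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Assume \textup{(G1)} and \textup{(G2)}, and let $\theta\notin\Theta$. Then there is no closed Stokes tree and no ordered collision in $B$. For every $E>0$, there are only finitely many ordered collisions and open Stokes trees of mass at most $E$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
The set $\Theta$ is countable by Lemma~\ref{lem:overlap}. By Theorem~\ref{thm:main}, $\frakS$ has no closed tree, and $\frakS_E$ is finite and satisfies (b), (c) and (e). Each of its finitely many root edges eventually leaves any compact set $Y\subset X$, which gives (a). It follows that $m(\cT,p)$ is bounded for $\cT\in\frakS_E$ and $p$ over $Y$. Away from the finitely many vertices, an intersection as in (d) is an ordered collision. So there are only finitely many in $Y$, which gives (d).
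\end{proof}

From now on we fix $\theta\notin\Theta$, and ``collision'' means ``ordered collision''.

\subsection{Absence of obstructions}

\begin{lemma}\label{lem:unobs}
\leavevmode
\begin{enumerate}
\item No truncated Stokes tree ends in $B$. In particular, there is no closed Stokes tree and no collision in $B$.
\item In a collision, the points $s_0,\dots,s_l$ are distinct. In particular, $l<K$.
\item The open Stokes trees are exactly the prolonged initial curves and the scatterings of the collisions. Every truncated tree is obtained by cutting the root edge of a unique open tree.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\cT$ ends in $B$, then $c(\cT)$ defines a class in $\Gamma$. If a collision $(\cT_1,\dots,\cT_l)$ has $s_a=s_b$ with $a<b$, then $c(\cT_{a+1})+\dots+c(\cT_b)$ defines a class in $\Gamma$. By Lemma~\ref{lem:lift}, either class has period in $e^{2\pi i\theta}\bR_{>0}$, contrary to $\theta\notin\Theta_1$. This proves (1) and (2).

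By (1), the prolongation of an initial curve, or of the curve issuing from a collision, never reaches $B$. By Lemma~\ref{lem:escape}, it converges to a point of $D$, so we get an open tree. Conversely, the root edge of any tree starts at a leaf or at a collision. This proves (3).
\end{proof}

Note that a scattering has the same mass as its collision. By (2), it also determines the collision.

\subsection{Finiteness}
The following lemma is the key step.

\begin{lemma}\label{lem:key}
For every $E>0$ there is $\delta>0$ such that no collision of mass at most $E$ lies in $X_\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:unobs}, it remains to show that there are finitely many collisions of mass at most $E$. Take $\delta$ from Lemma~\ref{lem:key}. There are no collisions of mass $\leq0$. So it is enough to show, for $r\leq E$, that finiteness for mass $\leq r-\delta$ implies finiteness for mass $\leq r$.

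Consider a collision of mass $\leq r$. Each member ends outside $X_\delta$, so it has mass $>\delta$ by Lemma~\ref{lem:lift}. As there are at least two members, each has mass $<r-\delta$. By the induction hypothesis and Lemma~\ref{lem:unobs}(3), each member is therefore cut from one of finitely many open trees $\cT$, at a point of the compact arc $\{p\mid m(\cT,p)\leq E\}$ of the root edge.

A collision has fewer than $K$ members, and any two consecutive members form a collision. So it suffices to show that two such arcs, possibly equal, give only finitely many two-member collisions of mass $\leq E$.

Otherwise the pairs of cutting points accumulate at a pair with a common image $p$, and $p\in X^\circ$ by Lemma~\ref{lem:key}. We obtain two embedded real analytic arcs through $p$, of types $(i,j)$ and $(j,k)$, whose intersections accumulate at $p$. Their prolongations therefore coincide near $p$. The sheets $i,j,k$ are distinct by Lemma~\ref{lem:unobs}(2), and they lie in one component of $L$ by Lemma~\ref{lem:lift}. This contradicts $\theta\notin\Theta_2$.
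\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}
Let $U\subset X$ be a union of small disjoint closed disks, one centered at each turning point. Each component of $\pi^{-1}(U)$ is a disk containing exactly one point of $\pi^{-1}(B)$, and has at most two sheets by (G1). Let $F$ be the primitive of $\lambda$ on $\pi^{-1}(U)$ which vanishes on $\pi^{-1}(B)$. Fix $\epsilon\in(0,E)$ with $X_\epsilon\subset U$.

\medskip\noindent
\emph{Step 1: every collision has a member of mass greater than $\epsilon$.}
Take a counterexample with the fewest edges. Its members are single edges, since the subtrees arriving at an interior vertex would form a smaller counterexample. They lie in $X_\epsilon\subset U$, and the two lifts of each of them start at a common point. Hence $s_0,s_1,s_2$ lie in one component of $\pi^{-1}(U)$. But they are three distinct points of one fiber by Lemma~\ref{lem:unobs}(2), a contradiction.

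\medskip\noindent
\emph{Step 2: the trees of mass at most $E$ ending in $U$ give finitely many classes in $\Gamma$.}
Let $\cT$ be such a truncated tree, of type $(s,s')$. Join $s$ and $s'$ to $\pi^{-1}(B)$ inside $\pi^{-1}(U)$. This completes $c(\cT)$ to a relative cycle, whose class $\gamma(\cT)\in\Gamma$ satisfies
\begin{equation}\label{eq:near}
Z(\gamma(\cT))=e^{2\pi i\theta}m(\cT)-F(s)+F(s').
\end{equation}

We have $\Gamma\cong H_1(L,\pi^{-1}(U);\bZ)$. So by de Rham's theorem, any homomorphism $\Gamma\to\bR$ is given by integrating a smooth closed $1$-form $\alpha$ on $L$ which vanishes on $\pi^{-1}(U)$. Write $\alpha_i$ for its restriction to the sheet $i$. There is a constant $A$ with
\[
|\alpha_i-\alpha_j|\leq A\rho\quad\text{on $X_E$, for all $i,j$},
\]
because the left side vanishes on $U$, and $\rho$ is positive on the compact closure of $X_E\setminus U$. The tree $\cT$ lies in $X_E$ and has total $\rho$-length at most $E$. Therefore
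\[
\Bigl|\int_{\gamma(\cT)}\alpha\Bigr|=\Bigl|\int_{c(\cT)}\alpha\Bigr|\leq AE .
\]
So every homomorphism $\Gamma\to\bR$ is bounded on the set of classes $\gamma(\cT)$. Since $\Gamma$ is finitely generated, this set is finite.

\medskip\noindent
\emph{Step 3: conclusion.}
As $\theta\notin\Theta_1$, the finitely many periods $Z(\gamma(\cT))$ of Step~2 lie off the compact segment $e^{2\pi i\theta}[\epsilon,E]$. Let $\eta>0$ be a lower bound for their distances to it. Choose $\delta>0$ so that $X_\delta\subset U$ and $|F|<\eta/2$ on $\pi^{-1}(X_\delta)$. By \eqref{eq:near}, no truncated tree with mass in $[\epsilon,E]$ ends in $X_\delta$. By Step~1, no collision of mass at most $E$ lies in $X_\delta$. \qed

\medskip
This completes the proof of Theorems~\ref{thm:main} and~\ref{thm:intro}.

\section{Wall-crossing factors}

\subsection{Definition}
Let $\bK$ be a field, $\cL$ a rank one $\bK$-local system on $\pi^{-1}(X^\circ)$, and $V=\pi_*\cL$. For $E>0$, let $R_E=\bK[T^a\mid a\in\bR_{\geq0}]/(T^E)$ be the truncated Novikov ring.

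\emph{Wall-crossing data} assigns to each open Stokes tree $\cT$, with root edge of type $(s_1,s_2)$, a flat section $x_\cT$ of $\Hom(\cL_{s_2},\cL_{s_1})\subset\End V$ along that edge. Crossing the edge at $p$ from right to left contributes the factor $1+T^{m(\cT,p)}x_\cT$. Crossing it from left to right contributes the inverse $1-T^{m(\cT,p)}x_\cT$.

Fix $p\in X$ and $E>0$. By Theorem~\ref{thm:main}, finitely many branches of root edges start at or pass through $p$ with $m(\cT,p)<E$. Go counterclockwise around a small circle about $p$, and compose their factors with the parallel transport of $V$, evaluating the exponents at $p$. This gives the \emph{local monodromy} $M_{p,E}$, defined over $R_E$ up to conjugation.

The order of the factors is unambiguous. Near $p\in X^\circ$, two half-branches either coincide or meet only at $p$, by analyticity. If they coincide, their types cannot be concatenated in either order, by Definition~\ref{def:unobs}(d), so their factors commute. At $p\in B$ only the initial curves starting at $p$ occur, by Lemma~\ref{lem:unobs}(1), and those from different branching points act on different summands of $V$.

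The data is \emph{compatible} if $M_{p,E}=1$ for all $p$ and $E$. \emph{Initial wall-crossing data} is a choice of $x_\cT$ for the initial curves such that $M_{p,E}=1$ for $p\in B$.

\begin{remark}
This is the setting of \cite[\S\S6.2--6.3]{Kuw}, written without coordinates. The scalar attached to $\cT$ there is the ratio of $x_\cT$ to the parallel transport along a detour around $\cT$. We read the exponent, written there as $m(\cT)$, as the mass up to the crossing point, since this is the quantity that adds at a collision.

A brane structure gives a twisted local system on $L$. Pulling it back by a nowhere vanishing vector field on $X$ gives an $\cL$ with monodromy $-1$ around the branching points and $1$ around the other points of $\pi^{-1}(B)$. In suitable bases, the transport between consecutive initial curves is $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The canonical initial data puts $S=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ on each of them, and indeed $(SJ)^3=1$.
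\end{remark}

\subsection{Proof of Theorem~\ref{thm:wall}}
We use the order-by-order argument for scattering diagrams~\cite{KS06}; see \cite{IM} for a related treatment of general joints.

Fix $p\in X^\circ$. Form the quiver with vertex set $\pi^{-1}(p)$ and one arrow $a$ from $s$ to $s'$ for each truncated tree of type $(s,s')$ ending at $p$. Its paths $w=a_1\cdots a_l$ with $l\geq2$ are the collisions at $p$. Let $A_E$ be its path algebra over $\bZ$, modulo the paths of mass $\geq E$. Only finitely many paths survive in $A_E$.

By Lemma~\ref{lem:unobs}(3), the branches of root edges passing through $p$ correspond to the arrows $a$, and those starting at $p$ correspond to the collisions $w$. A small circle about $p$ crosses each of the former twice, in opposite directions, and each of the latter once, from right to left. For integers $n_w$, let $P\in A_E$ be the product of the corresponding factors
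\[
1+a,\qquad 1-a,\qquad 1+n_ww,
\]
taken in the same order as in $M_{p,E}$.

The coefficient of each arrow in $P$ is zero. The coefficient of a collision $w$ is $n_w$ plus an integer polynomial in the $n_{w'}$ for proper subpaths $w'$ of $w$. By induction on length, there is a unique choice of the $n_w$ with $P=1$. By uniqueness, $n_w$ does not depend on $E$.

Now start from the initial data. For the scattering $\cT$ of a collision $w=a_1\cdots a_l$ at $p$, define the flat section $x_\cT$ by its value
\[
x_\cT(p)=n_w\,x_{a_1}\cdots x_{a_l}.
\]
Here $x_a$ is the value, at the cutting point, of the section on the open tree from which $a$ is cut. These open trees have fewer leaves than $\cT$, so the recursion defines $x_\cT$ for every open tree. Sending each vertex $s$ to the projection onto $\cL_s$, and each arrow $a$ to $T^{m(a)}x_a$, defines a ring homomorphism $A_E\to\End(V_p)\otimes_\bK R_E$. It takes $P=1$ to $M_{p,E}$. Hence $M_{p,E}=1$ for $p\in X^\circ$. For $p\in B$ this holds by the assumption on the initial data. \qed

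{\footnotesize
\begin{thebibliography}{GMN13}

\bibitem[BNR82]{BNR}
H.~L. Berk, W.~M. Nevins, and K.~V. Roberts.
New Stokes' line in WKB theory.
\emph{J. Math. Phys.}, 23:988--1002, 1982.

\bibitem[BS15]{BS}
T.~Bridgeland and I.~Smith.
Quadratic differentials as stability conditions.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 121:155--278, 2015.

\bibitem[CN25]{CN}
R.~Casals and Y.~J. Nho.
Spectral networks and Betti Lagrangians.
arXiv:2504.08144, 2025.

\bibitem[GMN13]{GMN}
D.~Gaiotto, G.~W. Moore, and A.~Neitzke.
Spectral networks.
\emph{Ann. Henri Poincar\'e}, 14:1643--1731, 2013.

\bibitem[IM21]{IM}
M.~Ionita and B.~Morrissey.
Spectral networks and non-abelianization.
arXiv:2103.12285, 2021.

\bibitem[KS06]{KS06}
M.~Kontsevich and Y.~Soibelman.
Affine structures and non-Archimedean analytic spaces.
In \emph{The unity of mathematics}, Progr. Math. 244, pages 321--385. Birkh\"auser, 2006.

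\bibitem[KS08]{KS08}
M.~Kontsevich and Y.~Soibelman.
Stability structures, motivic Donaldson--Thomas invariants and cluster transformations.
arXiv:0811.2435, 2008.

\bibitem[KT26]{KT}
O.~Kidwai and G.~Tahar.
Spectral networks, finite webs, and the $T_3$ cubic differential.
arXiv:2610.23752, 2026.

\bibitem[Kuw24]{Kuw}
T.~Kuwagaki.
On the generic existence of WKB spectral networks/Stokes graphs.
arXiv:2408.05399, 2024.

\bibitem[Str84]{Str}
K.~Strebel.
\emph{Quadratic differentials}.
Ergeb. Math. Grenzgeb. (3) 5. Springer, 1984.

\end{thebibliography}
}

\end{document}
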